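# Global existence in all dimensions and finite-time blow-up in the gang territoriality model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest and Heydari proved global existence and boundedness for the Alsenafi–Barbaro model of two rival gangs in dimensions $n\le3$, when both spray rates are bounded. We prove global existence in every dimension when one rate grows at most logarithmically and the other is arbitrary. We also show that the underlying a priori estimate fails for power-law rates of any positive exponent, including the linear rates of the original model. For such rates, bounded data of arbitrarily small mass can blow up in finite time, even in one dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $D_u,D_v,\chi_u,\chi_v>0$, and let $f,g\in C^1([0,\infty))$ be nonnegative. We consider

$$
\begin{cases}
u_t=D_u\Delta u+\chi_u\nabla\cdot(u\nabla w), & w_t=-w+f(v),\\
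v_t=D_v\Delta v+\chi_v\nabla\cdot(v\nabla z), & z_t=-z+g(u),
\end{cases}\tag{1}
$$

with no-flux boundary conditions for $u,v$ and nonnegative initial data. Alsenafi and Barbaro [2] proposed this system with $f=g=\mathrm{id}$.

### Known results

The best existence result for (1) known to me is that of Fuest and Heydari [6, Theorem 1.1]. For **$n\le3$ and bounded $f$ and $g$**, compatible $C^{2+\alpha}$ data give a global classical solution satisfying

$$\|u(t)\|_\infty+\|v(t)\|_\infty\le C(\|u_0\|_\infty+\|v_0\|_\infty),\qquad w,z\le C.$$

For unbounded rates, they obtain global solutions when $n\le3$ and both $u_0$ and $v_0$ are small in $L^\infty$.

Related work treats instantly equilibrating graffiti [3] and nonlocal perception [10]. Blow-up in one dimension is known for a species *attracted* by its own non-diffusing signal [9]. In (1), both taxis terms are repulsive.

### New results

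Put $\xi_u=\chi_u/D_u$ and $\xi_v=\chi_v/D_v$. As in [5, 6], we use

$$a=ue^{\xi_uw},\qquad b=ve^{\xi_vz},$$

which we call the *activities* of $u$ and $v$.

Fix $p>n+2$. Nonnegative data are *admissible* if $w_0,z_0\in C^1(\bar\Omega)$, $a_0,b_0\in W^{2-2/p,p}(\Omega)$ and $\partial_\nu a_0=\partial_\nu b_0=0$. This includes all data allowed in [6].

A *strong solution* on $[0,T]$ has $a,b\in W^{2,1}_p(\Omega\times(0,T))$ and $w,z\in C^1([0,T];C^1(\bar\Omega))$. Section 2 shows that admissible data have a unique maximal strong solution. It is classical if $f,g\in C^2$ and the data are $C^{2+\alpha}$. It coincides with the solution of [6] in their setting.

**Theorem A.** *Let $n\ge1$ be arbitrary, and set*

$$\kappa_*=\min\Big\{\xi_u\limsup_{s\to\infty}\frac{f(s)}{\log s},\ \ \xi_v\limsup_{s\to\infty}\frac{g(s)}{\log s}\Big\}.$$

*Consider admissible data with $u_0,v_0,w_0,z_0\le M$. The constants below depend on the data only through $M$.*

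*(a) If $\kappa_*<\infty$, the solution is global, and for every $T>0$,*

$$u,v,w,z\le C(M,T)\quad\text{in }\Omega\times[0,T].\tag{2}$$

*(b) If $\kappa_*<\min\{1,2/n\}$, then for all $t\ge0$,*

$$\|u(t)\|_\infty\le C\|u_0\|_\infty,\qquad \|v(t)\|_\infty\le C\|v_0\|_\infty,\qquad w,z\le C.$$

*If $f$ and $g$ are both bounded, $C$ depends on the data only through a bound for $w_0,z_0$.*

*(c) For arbitrary $f,g$, there is $\delta(M)>0$ such that the solution is global and bounded whenever $\min\{\|u_0\|_\infty,\|v_0\|_\infty\}\le\delta(M)$.*

Part (b) gives the estimates of [6, Theorem 1.1] in all dimensions, and it also gives boundedness for many pairs of unbounded rates. In (a) and (b), one of the two rates is unrestricted. In (c), only one gang has to be small.

The second theorem shows that the logarithm cannot be replaced by any power.

**Theorem B.** *Suppose that, for some $\theta>0$, both $f(s)/s^\theta$ and $g(s)/s^\theta$ have positive finite limits as $s\to\infty$. This includes $f=g=\mathrm{id}$. Let $\Omega=(1,2)$ if $n=1$, and $\Omega=\{1<|y|<2\}$ if $n\ge2$. For every $\eta>0$, there are $M>0$ and $T\in(0,\eta)$ with the following properties.*

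*(a) There are radial data with values in $[0,M]$ and $\int_\Omega(u_0+v_0)\le\eta$ whose unique maximal bounded solution blows up:*

$$T_{\max}\le T,\qquad \limsup_{t\uparrow T_{\max}}\|u(t)+v(t)\|_\infty=\infty.$$

*(b) There is a sequence of admissible $C^\infty$ data with values in $[0,M]$ whose solutions, with maximal existence times $T_j$, satisfy*

$$\sup_{0\le t<\min\{T,T_j\}}\|u^j(t)+v^j(t)\|_\infty\longrightarrow\infty.$$

*In particular, (2) is false for these rates.*

The initial graffiti in (a) are discontinuous, and the corresponding class of *bounded solutions* is defined in Section 4. If $\kappa_*<\infty$, all solutions in that class are global (Lemma 6), so roughness alone does not cause blow-up.

Two questions are not settled here: whether a single smooth datum can blow up, and what happens when both rates lie between the logarithm and all powers.

## 2. Local theory and a continuation criterion

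Replace $(w,z,f,g)$ by $(\xi_uw,\xi_vz,\xi_uf,\xi_vg)$. From now on $a=ue^w$, $b=ve^z$, and the equation for $u$ reads

$$u_t=D_u\nabla\cdot(e^{-w}\nabla a),\quad\text{or equivalently}\quad a_t=D_u\Delta a-D_u\nabla w\cdot\nabla a+w_ta,\tag{3}$$

with $\partial_\nu a=0$. Every statement about $(u,a,w)$ has a counterpart for $(v,b,z)$, which we use without comment.

The masses of $u$ and $v$ are conserved, $u\le a$, and

$$w(t)=e^{-(t-t_0)}w(t_0)+\int_{t_0}^te^{-(t-s)}f(v(s))\,ds.\tag{4}$$

Hence bounds for $u,v$ imply bounds for $w,z,w_t,z_t,a,b$. For strong solutions we also have

$$\partial_t\nabla w=-\nabla w+f'(v)(e^{-z}\nabla b-v\nabla z).\tag{5}$$

We use the following linear theory ([4]; [8, Chapters II and IV]). Consider

$$y_t=D\Delta y+B\cdot\nabla y+cy+h,\qquad \partial_\nu y=0,$$

with bounded $B,c$, on a time interval of length at most $1$. For $h\in L^p$ and $y_0\in W^{2-2/p,p}$ with $\partial_\nu y_0=0$, there is a unique solution, and

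$$\|y\|_{W^{2,1}_p}\le C\big(\|y_0\|_{W^{2-2/p,p}}+\|h\|_{L^p}\big).\tag{6}$$

The constant depends on $B,c$ only through their bounds and is independent of the length of the interval. The solution is nonnegative if $y_0,h\ge0$. It belongs to $C^{2+\beta,1+\beta/2}$ if $y_0\in C^{2+\beta}$ and $B,c,h\in C^{\beta,\beta/2}$. Finally, $W_p^{2,1}$ embeds into $C([0,T];W^{2-2/p,p})$ and into $C^{1+\beta,(1+\beta)/2}$ for small $\beta>0$.

**Lemma 1.** *Strong solutions are unique.*

*Proof.* For two solutions with the same data, put $\rho_i=e^{-w_i}$, $d=a_1-a_2$ and

$$\Xi=|a_1-a_2|+|b_1-b_2|+|w_1-w_2|+|z_1-z_2|.$$

By (3),

$$\rho_1d_t-D_u\nabla\cdot(\rho_1\nabla d)=-(\rho_1-\rho_2)\partial_ta_2+D_u\nabla\cdot\big((\rho_1-\rho_2)\nabla a_2\big)+R,$$

where $|R|\le C\Xi$. Testing with $d$ and using $H^1\hookrightarrow L^{2p/(p-2)}$ gives

$$\frac d{dt}\int\rho_1d^2\le C\big(1+\|\partial_ta_2\|_p^2+\|\nabla a_2\|_\infty^2\big)\int\Xi^2.$$

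Also $\frac d{dt}\int(w_1-w_2)^2\le C\int\Xi^2$. Add the counterparts for $b,z$ and apply Gronwall's lemma. ∎

**Lemma 2.** *Admissible data have a nonnegative strong solution on a maximal interval $[0,T_{\max})$. It is classical if $f,g\in C^2$ and the data are $C^{2+\alpha}$.*

*Proof.* For $\tau\le1$, let $S$ be the set of nonnegative pairs $(\tilde a,\tilde b)$ within distance $1$ of $(a_0,b_0)$ in $C([0,\tau];C^1(\bar\Omega))^2$. Given such a pair, solve

$$w_t=-w+f(\tilde be^{-z}),\qquad z_t=-z+g(\tilde ae^{-w}).$$

The solution is nonnegative. In $C^1([0,\tau];C^1(\bar\Omega))$, it is bounded independently of $\tau$ and of the pair, and it depends continuously on the pair.

Now solve the linear equation (3) for $a$, and its counterpart for $b$. Extending the coefficients to $[0,1]$ and using (6), we bound $a,b$ in $C^{1+\beta,(1+\beta)/2}$ independently of $\tau$. For small $\tau$, this defines a continuous compact map $S\to S$, which has a fixed point by Schauder's theorem. Uniqueness then yields a maximal solution.

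Under the additional assumptions, (5) and its counterpart form a linear ODE system with Hölder coefficients and data. Thus $\nabla w,\nabla z,w_t,z_t$ are Hölder continuous, and $a,b\in C^{2+\beta,1+\beta/2}$ for some $\beta>0$. Differentiable dependence of ODEs on parameters gives $w,z\in C^1([0,T];C^2(\bar\Omega))$ for $T<T_{\max}$. ∎

The next lemma removes the restriction on the dimension. It is an $L^p$ version of the short-time absorption argument of Tao and Winkler [12], which is used in $L^2$ in [6, 7].

**Lemma 3.** *If $T_{\max}<\infty$, then $u+v$ is unbounded on $\Omega\times[0,T_{\max})$.*

*Proof.* Suppose not. Then $a,b,w,z,w_t,z_t$ are bounded. Let $0\le t_0<t_1<T_{\max}$ with $\tau:=T_{\max}-t_0\le1$. Put $Q=\Omega\times(t_0,t_1)$ and

$$G=|\nabla a|+|\nabla b|,\qquad \Gamma=|\nabla w|+|\nabla z|,\qquad X=\|a\|_{W_p^{2,1}(Q)}+\|b\|_{W_p^{2,1}(Q)}.$$

Below, $C$ is independent of $t_0$ and $t_1$, while $C_0$ may depend on $t_0$.

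By (5) and Gronwall's lemma, $\Gamma(x,t)\le C_0+C\int_{t_0}^tG(x,s)\,ds$. Therefore

$$\|\Gamma\|_{L^{2p}(Q)}\le C_0+C\tau\|G\|_{L^{2p}(Q)}.$$

The Gagliardo–Nirenberg inequality $\|\nabla\phi\|_{2p}^2\le C\|\phi\|_\infty\|\phi\|_{W^{2,p}}$ (see [11]) gives $\|G\|_{L^{2p}(Q)}^2\le CX$. Applying (6) with $B=0$ and $c=0$, we obtain

$$X\le C_0+C\|G\Gamma\|_{L^p(Q)}\le C_0+C_0X^{1/2}+C\tau X.$$

Fix $t_0$ with $C\tau\le1/2$. Then $X$ stays bounded as $t_1\uparrow T_{\max}$. By the embeddings above and (5), the solution extends to $t=T_{\max}$ with admissible values. Lemma 2 continues it further, a contradiction. ∎

For $m\ge2$ and $\rho=e^{-w}$, equation (3) gives

$$\frac d{dt}\int\rho a^m=-\frac{4D_u(m-1)}m\int\rho|\nabla a^{m/2}|^2+(m-1)\int\rho w_ta^m.\tag{7}$$

Letting $m\to\infty$ shows that $\|a(t)\|_\infty\le\|a_0\|_\infty\exp\int_0^t\|f(v)\|_\infty$. Put $\tau(N)=\frac12(1+\max_{[0,2N]}(f+g))^{-1}$. Together with Lemma 3, we find

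$$a_0,b_0\le N\quad\Longrightarrow\quad T_{\max}>\tau(N)\ \text{ and }\ a,b\le2N\text{ on }[0,\tau(N)].\tag{8}$$

## 3. Proof of Theorem A

The key point is that $a$ can be bounded without a pointwise bound for $w$. We run the Alikakos iteration [1] in the measure $e^{-w}dx$, treating the weight as in the theory of non-uniformly elliptic equations [13].

**Lemma 4.** *Let $q>\max\{1,n/2\}$. There is $r=r(n,q)<\infty$ with the following property. If*

$$\|e^{w(t)}\|_q+\|f(v(t))\|_r\le B\quad\text{on }[t_0,t_1]\subset[0,T_{\max}),$$

*then $\|a(t)\|_\infty\le C\|a(t_0)\|_\infty$ on $[t_0,t_1]$, where $C=C(B,q,D_u,\Omega)$.*

*Proof.* Put $s=2q/(q+1)\in(1,2)$. Hölder's inequality gives $\|\phi\|_s^2\le\|e^w\|_q\int\rho\phi^2$. Since $1/s-1/n<1/2$, we have $W^{1,s}\hookrightarrow L^\mu$ for some $\mu\in(2,\infty)$. As $\rho\le1$,

$$\|\phi\|_{L^\mu(\rho\,dx)}^2\le C\mathcal N(\phi),\qquad \mathcal N(\phi):=\int\rho\,(|\nabla\phi|^2+\phi^2).$$

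Choose $r$ such that its conjugate exponent satisfies $2<2r'<\mu$. Put $F=f(v)+1+2D_u$. Interpolation between $L^1(\rho\,dx)$ and $L^\mu(\rho\,dx)$ yields $\vartheta\in(0,1)$ with

$$\int\rho F\phi^2\le\|F\|_r\|\phi\|^2_{L^{2r'}(\rho\,dx)}\le C\mathcal N(\phi)^\vartheta\Big(\int\rho|\phi|\Big)^{2(1-\vartheta)}.$$

Take $\phi=a^{m/2}$ and $Y=\int\rho a^m$. From (7), $w_t\le f(v)$ and Young's inequality,

$$Y'+Y\le-2D_u\mathcal N(\phi)+m\int\rho F\phi^2\le Cm^{1/(1-\vartheta)}\Big(\int\rho a^{m/2}\Big)^2.$$

We may assume $C\ge1$. Define

$$A_j=\max\Big\{(1+|\Omega|)\|a(t_0)\|_\infty,\ \sup_{[t_0,t_1]}\Big(\int\rho a^{2^j}\Big)^{2^{-j}}\Big\}.$$

ODE comparison gives $A_j\le(C2^{j/(1-\vartheta)})^{2^{-j}}A_{j-1}$, and the product of these factors converges. Since $\int\rho a=\int u$ is conserved, $A_0=(1+|\Omega|)\|a(t_0)\|_\infty$. Letting $j\to\infty$ proves the claim. ∎

*Proof of Theorem A.* For (a) and (b), symmetry allows us to assume

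$$f(s)\le K+\kappa\log(1+s)\qquad(s\ge0),$$

where $\kappa>\kappa_*$ is as close to $\kappa_*$ as we wish. Fix $q>\max\{1,n/2\}$. In case (b), choose $q$ and $\kappa$ with $q\kappa\le1$ and put $\tau=\infty$. In case (a), put $\tau=1/(q\kappa)$.

Suppose all four components are at most $M'$ at time $t_0$. Let $t_0<t<\min\{t_0+\tau,T_{\max}\}$ and $\gamma=1-e^{-(t-t_0)}$. In both cases $q\kappa\gamma\le1$. Apply Jensen's inequality in (4), with the probability measure $d\pi=\gamma^{-1}e^{-(t-s)}ds$ on $(t_0,t)$:

$$e^{qw(t)}\le e^{q(M'+K)}\exp\Big(\int\log(1+v)\,d\pi\Big)\le e^{q(M'+K)}\int(1+v)\,d\pi.$$

Conservation of the mass of $v$ therefore bounds $\|e^{w(t)}\|_q$. It also bounds $\|f(v)\|_r$, because $f(s)^r\le C(1+s)$. Lemma 4 gives

$$\|u(t)\|_\infty\le C(M')\|u(t_0)\|_\infty.$$

Hence $g(u)$ and $z$ are bounded, whatever the growth of $g$. The counterpart of Lemma 4 now gives $\|v(t)\|_\infty\le C(M')\|v(t_0)\|_\infty$, and (4) bounds $w$.

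In case (b), take $t_0=0$. In case (a), the step $\tau$ is independent of $M'$, so finitely many steps cover any bounded time interval. Lemma 3 gives $T_{\max}=\infty$ in both cases.

If $f$ and $g$ are bounded, (4) verifies the hypotheses of Lemma 4 with $B$ independent of $u_0,v_0$. This proves the last assertion of (b).

For (c), suppose $\|v_0\|_\infty\le\delta$. Replace $f$ by a bounded nonnegative $C^1$ function that agrees with it on $[0,1]$. By (b), the modified problem has a global bounded solution with $v\le C(M)\delta$. For $\delta=1/C(M)$, this solves the original problem. The case of small $u_0$ is symmetric. ∎

## 4. Bounded radial solutions

Let $\Omega$ be as in Theorem B. We write radial functions in terms of $x=|y|-1\in(0,1)$. From now on, spatial integrals are taken with respect to $\sigma\,dx$, where $\sigma=(1+x)^{n-1}\in[1,2^{n-1}]$.

Let $a_0,b_0\in H^1(0,1)$ and $w_0,z_0\in L^\infty(0,1)$ be nonnegative. A *bounded solution* on $[0,T]$ consists of nonnegative functions

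$$a,b\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\qquad w,z\in C^1([0,T];L^\infty),$$

which attain the data, solve the two ODEs, and satisfy

$$\int u_t\phi=-D_u\int e^{-w}a_x\phi_x\qquad\text{for all }\phi\in H^1(0,1)\text{ and a.e. }t,\tag{9}$$

together with its counterpart for $v$. Here $u=ae^{-w}$ and $v=be^{-z}$.

The space containing $a,b$ embeds compactly into $C([0,1]\times[0,T])$, and $a(t),b(t)\in H^1$ for every $t$. Strong solutions with radial data are radial by uniqueness, so they are bounded solutions.

By (9), the function $J=\sigma e^{-w}a_x$ satisfies, for a.e. $t$,

$$J(x)=\frac1{D_u}\int_0^xu_t.\tag{10}$$

**Lemma 5.** *Every bounded solution has the following properties.*

*(i) The function $\int e^{-w}a_x^2$ agrees for a.e. $t$ with an absolutely continuous function $E_u$, and is at most $E_u$ for every $t$. If $a_0$ is constant, then $E_u(0)=0$. With $\mathcal D=\int e^wu_t^2$,*

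$$E_u'+\frac1{D_u}\mathcal D\le\frac1{D_u}\int e^{-w}a^2w_t^2+\int|w_t|e^{-w}a_x^2.\tag{11}$$

*(ii) (Kato-type inequalities.) For a $C^1$ function $\lambda(t)$,*

$$\frac d{dt}\int_0^1e^{-w}(\lambda-a)_+\le\int_0^1e^{-w}(\lambda'-\lambda w_t)_+.\tag{12}$$

*On any time interval on which $a(x_0,t)\le\lambda(t)$,*

$$\frac d{dt}\int_0^{x_0}e^{-w}(a-\lambda)_+\le\int_0^{x_0}e^{-w}(\lambda w_t-\lambda')_+.\tag{13}$$

*Proof.* (i) Let $\rho=e^{-w}$, and let a hat denote evaluation at time $t+h$. By (9),

$$\int\hat\rho\,\hat a_x^2-\int\rho a_x^2=-\frac1{D_u}\int(\hat u_t+u_t)(\hat a-a)+\int(\hat\rho-\rho)\hat a_xa_x.$$

After division by $h$, the right-hand side converges in $L^1_{\rm loc}(0,T)$ to

$$-\frac2{D_u}\int u_ta_t-\int w_t\rho a_x^2,$$

which belongs to $L^1(0,T)$. This gives $E_u$. Inserting $a_t=e^wu_t+aw_t$ and using Young's inequality gives (11). The bound at every time follows from weak lower semicontinuity.

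If $a_0$ is constant, testing (9) with $a(t)-a_0$ gives $E_u(t)\le C\sqrt t\,\|u_t(t)\|_2$ for a.e. $t$. Since $\|u_t\|_2^2$ is integrable, this forces $E_u(0)=0$.

(ii) We have $\partial_t\big(e^{-w}(a-\lambda)\big)=u_t+e^{-w}(\lambda w_t-\lambda')$. If $a(x_0,t)\le\lambda(t)$, the function

$$\phi=\min\{1,(a-\lambda)_+/\delta\}\,\mathbf 1_{(0,x_0)}$$

belongs to $H^1$, and (9) gives $\int u_t\phi\le0$. Letting $\delta\to0$ proves (13). For (12), use $\phi=\min\{1,(\lambda-a)_+/\delta\}$. ∎

**Lemma 6.**

*(i) Consider radial strong solutions on $[0,T]$ with uniformly bounded components. Suppose $a_0^j,b_0^j$ converge in $H^1$ and $w_0^j,z_0^j$ converge a.e. Then the limiting data have a bounded solution on $[0,T]$.*

*(ii) All data as above have a unique maximal bounded solution. If its existence time is finite, then $u+v$ is unbounded. If $\kappa_*<\infty$, it is global.*

*Proof.* (i) By (11) and Gronwall's lemma, $a^j,b^j$ are bounded in $L^\infty H^1\cap H^1L^2$. Along a subsequence they converge uniformly, and their first derivatives converge weakly in $L^2$. Continuous dependence for the ODEs at a.e. fixed $x$ shows that $w^j,z^j,w^j_t,z^j_t$ converge boundedly a.e. We can therefore pass to the limit in all equations.

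(ii) Approximate the data by uniformly bounded, smooth, admissible radial data. Then (8) and (i) give a solution on an interval whose length depends only on a bound for $a_0,b_0$.

The proof of Lemma 1 applies with $p=2$, because $H^1(0,1)\hookrightarrow L^\infty$ and $\|a_x\|_\infty\le C\|u_t\|_2$ by (10). This gives uniqueness. Restarting the solution gives the blow-up alternative. If $\kappa_*<\infty$, use (2) in place of (8). ∎

## 5. Proof of Theorem B

Multiplying $u$ and $v$ by constants, we may assume that $f(s)/s^\theta\to1$ and $g(s)/s^\theta\to1$.

We build infinitely many layers, occupied alternately by the two gangs. Each layer has an outer *wall*, where its resident sprays quickly, and an inner *floor*, where it sprays slowly. The rising wall traps a small amount of the other gang, and the rising floor pushes this amount into the next, much thinner layer. The proof shows that no bounded solution can sustain this process up to a fixed time.

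### 5.1 The data

Constants $C,c>0$ depend only on $n,D_u,D_v,f,g$, and $L$ is large in terms of these quantities only. For $k\ge0$, put

$$L_k=100^kL,\qquad \ell_k=e^{-L_k},\qquad \Lambda_k=e^{\sqrt{L_k}},\qquad T=L^{-3}.$$

Thus $\ell_{k+1}=\ell_k^{100}$ and $\Lambda_{k+1}=\Lambda_k^{10}$. We repeatedly use that, for any fixed $\delta>0$ and large $L$,

$$L_{k+1}\le\Lambda_k^\delta,\qquad \Lambda_{k+2}\le\ell_k^{-\delta}\qquad\text{for all }k\ge0.$$

Let $I_0=(\ell_1,1)$. For $k\ge1$, define the $k$-th layer, its wall and its floor by

$$I_k=(\ell_{k+1},\ell_k),\qquad W_k=(\ell_k/2,\ell_k),\qquad F_k=(\ell_{k+1},\ell_k/2).$$

Let $\varepsilon(x)=1$ on walls and $\varepsilon(x)=1/100$ on floors. The data are $a_0=b_0\equiv\Lambda_0$ and

$$
(w_0,z_0)=\begin{cases}
(L,\ L)&\text{on }I_0,\\
(\varepsilon L,\ \theta^{-1}\log(1/\varepsilon))&\text{on }I_k,\ k\text{ odd},\\
(\theta^{-1}\log(1/\varepsilon),\ \varepsilon L)&\text{on }I_k,\ k\ge2\text{ even}.
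\end{cases}
$$

All four initial components are at most $\Lambda_0$. Moreover, $\int(u_0+v_0)\le C\Lambda_0e^{-L}$, which tends to $0$ as $L\to\infty$.

**Proposition 7.** *For large $L$, these data have no bounded solution on $[0,T]$.*

The proposition and Lemma 6(ii) give Theorem B(a).

For Theorem B(b), keep $a_0,b_0$ and approximate $w_0,z_0$ a.e. by smooth functions with values in $[0,L]$. These data are admissible. If the conclusion failed, Lemma 3 would give a subsequence of solutions that exist on $[0,T]$ and are uniformly bounded there. Lemma 6(i) would then contradict Proposition 7.

### 5.2 Proof of Proposition 7

Suppose a bounded solution exists on $[0,T]$.

For odd $k$, call $v$ the *resident* of $I_k$ and $u$ the *intruder*. For even $k\ge2$, reverse the roles. In $I_0$, both gangs count as intruders. For $k\ge1$, let $P_k(t)$ be the activity of the resident of $I_k$ at $x=\ell_k$, and set

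$$H_k(t)=L+\int_0^tP_k(s)^\theta\,ds.$$

Consider the following bounds.

- **(B1)** $a,b\le\Lambda_1$ on $I_0$, and $P_k\le\Lambda_k$ for all $k\ge1$.
- **(B2)** $H_k\le10L_k$ for all $k\ge1$.
- **(B3)** All intruder densities are at most $1$.
- **(B4)** $E_u+E_v\le1$.

They hold at $t=0$. Let $[0,t^*]\subset[0,T]$ be the largest interval on which they hold. We shall show that on $[0,t^*]$ each inequality in (B1) and (B2) is strict, and that (B3) and (B4) hold with $1/2$ in place of $1$.

This implies $t^*=T$. Indeed, the solution is bounded on $[0,T]$, so the inequalities for $P_k$ and $H_k$ hold on all of $[0,T]$ for all but finitely many $k$. The finitely many remaining quantities, including the suprema in (B1) and (B3), are continuous in time.

All times below lie in $[0,t^*]$. We write the arguments for odd $k$; for even $k$, interchange the gangs. Thus $P_k=b(\ell_k,\cdot)$ and $P_{k+1}=a(\ell_{k+1},\cdot)$.

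**Step 1: Profiles in the layers.** On $I_0$, (B3) gives

$$L-1\le w,z\le L,\qquad |w_t|,|z_t|\le L.\tag{14}$$

On $I_k$, (B3) gives $z\le C$ and $|z_t|\le C$, so $|z-z_0|\le CT$. By (B4) and Cauchy–Schwarz, every interval $I$ satisfies

$$\operatorname{osc}_Ia\le\Big(\int_Ie^w\Big)^{1/2},\qquad \operatorname{osc}_Ib\le\Big(\int_Ie^z\Big)^{1/2}.\tag{15}$$

In particular,

$$|b-P_k|\le C\ell_k^{1/2}\quad\text{on }I_k.\tag{16}$$

Recall that $v=be^{-z}$, $e^{-\theta z_0}=\varepsilon$ and $f(s)/s^\theta\to1$. Hence

$$|f(v)-\varepsilon P_k^\theta|\le\tfrac1{200}\varepsilon P_k^\theta+C\quad\text{on }I_k.$$

Since $w_0=\varepsilon L$ and $T$ is small, (4), (B1) and (B2) yield

$$0.99\,\varepsilon H_k\le w\le1.01\,\varepsilon H_k,\qquad |w_t|+|z_t|\le C\Lambda_k^\theta\qquad\text{on }I_k.\tag{17}$$

Next we estimate the intruder's activity using (15), (17) and (B2). On the floor, $|a-P_{k+1}|\le C(\ell_ke^{0.101L_k})^{1/2}$. On the wall,

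$$|a-P_{k+1}|\le C\ell_k^{1/2}e^{0.505H_k}\le C\ell_k^{1/2}e^{0.01H_k}e^{w/2}\le C\ell_k^{0.4}e^{w/2}.$$

Consequently,

$$|a-P_{k+1}|\le\ell_k^{1/3}\ \text{ on }F_k,\qquad |a-P_{k+1}|\le\ell_k^{1/3}e^{w/2}\ \text{ on }I_k,\tag{18}$$

and so

$$u\le P_{k+1}e^{-0.0099H_k}+\ell_k^{1/3}\quad\text{on }I_k.\tag{19}$$

We record two more bounds:

$$a(\ell_k,t)\le\Lambda_k,\qquad \int_0^{\ell_{k+1}}u\le C\sum_{i\ge k+1}\Lambda_i\ell_i\le\ell_k^2.\tag{20}$$

The first is part of (B1) if $k=1$, and follows from (B1) and (16) in $I_{k-1}$ otherwise. The second follows from (B1), (B3) and (16).

**Step 2: Improvement of (B4) and of the bounds on $I_0$.** In this step, $k\ge1$ may have either parity. By (16), (18) and (20), we have $e^{-w/2}a\le2\Lambda_{k+1}$ on $I_k$, and $a\le2\Lambda_{k+1}$ at both endpoints of $I_k$.

By (10) and $w\ge0$, we have $|J|\le C\ell_k^{1/2}\mathcal D^{1/2}$ on $[0,\ell_k]$. Integration by parts gives

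$$\int_{I_k}e^{-w}a_x^2=\big[aJ\big]_{\ell_{k+1}}^{\ell_k}-\frac1{D_u}\int_{I_k}au_t\le C\Lambda_{k+1}\ell_k^{1/2}\mathcal D^{1/2}.$$

By (17), the contribution of $(0,\ell_1)$ to the right-hand side of (11) is therefore at most

$$C\sum_{k\ge1}\Big(\Lambda_k^{2\theta}\Lambda_{k+1}^2\ell_k+\Lambda_k^\theta\Lambda_{k+1}\ell_k^{1/2}\mathcal D^{1/2}\Big)\le\frac{\mathcal D}{2D_u}+C\ell_1^{1/2}.$$

Using (14) and (B1) on $I_0$, we obtain

$$E_u'+\frac{\mathcal D}{2D_u}\le LE_u+CL^2\Lambda_1^2e^{-L}.$$

Since $E_u(0)=0$ and $T=L^{-3}$,

$$E_u(t)+\int_0^t\mathcal D\le CL^{-1}\Lambda_1^2e^{-L}.$$

The same holds for $v$, so $E_u+E_v\le1/2$.

This estimate, (14) and $a_t=e^wu_t+aw_t$ also give

$$\int_{I_0}a_x(t)^2+\int_0^t\!\int_{I_0}a_t^2\le C\Lambda_1^2/L.$$

By Sobolev embedding, $a\le\Lambda_0+C\Lambda_1L^{-1/2}\le\Lambda_1/2$ on $I_0$, and likewise for $b$. In particular $P_1\le\Lambda_1/2$. By (14), $u,v\le1/2$ on $I_0$.

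**Step 3: A lower bound.** We claim that

$$P_{k+1}\ge\tfrac12\Lambda_0\,\ell_k^{11T}\qquad\text{for all }k\ge0.\tag{21}$$

By Step 1 and (B2), $w\le11L_k$ on $(\ell_{k+2},1)$. With the gangs interchanged, this also holds for $k=0$. Apply (12) with $\lambda=\Lambda_0e^{-11L_kt}$. Since $w_t\ge-w$ and $we^{-w}\le1$,

$$\frac d{dt}\int_0^1e^{-w}(\lambda-a)_+\le\lambda\int_0^1e^{-w}(w-11L_k)_+\le C\Lambda_0\ell_{k+2}.$$

The integral on the left vanishes initially. On $I_{k+1}$, we have $e^{-w}\ge c$ and $|a-P_{k+1}|\le C\ell_{k+1}^{1/2}$. Hence

$$\lambda-P_{k+1}\le C\ell_{k+1}^{1/2}+C\Lambda_0\ell_{k+2}/\ell_{k+1}\le C\Lambda_0\ell_k^{50}.$$

As $\lambda\ge\Lambda_0\ell_k^{11T}$, this proves (21).

**Step 4: $P_{k+1}<\Lambda_{k+1}$ for $k\ge1$.** Write $\Lambda=\Lambda_{k+1}$, and suppose $P_{k+1}(t)=\Lambda$. Let $s<t$ be the last earlier time at which $P_{k+1}=\Lambda/8$. By (B2),

$$(t-s)(\Lambda/8)^\theta\le10L_{k+1}.$$

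By Step 1, $|w_t|\le R:=C\Lambda_k^\theta$ on $I_k\cup I_{k+1}$. Since $\Lambda=\Lambda_k^{10}$, it follows that $R(t-s)\le1/2$.

For $t'\in[s,t]$, put

$$\lambda(t')=\tfrac14\Lambda e^{R(t'-s)}\in[\Lambda/4,\Lambda/2],\qquad Y(t')=\int_0^{\ell_k}e^{-w}(a-\lambda)_+.$$

By (20), inequality (13) applies with $x_0=\ell_k$. The integrand on its right-hand side vanishes on $I_k\cup I_{k+1}$. Thus

$$Y(t)\le Y(s)+C\Lambda\sum_{i\ge k+2}\Lambda_i^\theta\ell_i\le Y(s)+\ell_k^2.$$

Let $Z=\ell_ke^{-0.0101H_k(t)}$. By (B2), $Z\ge\ell_k^2$.

At time $s$, (18) shows that the integrand of $Y$ vanishes on $F_k$. On $W_k$, it is at most

$$e^{-w(s)/2}\le2e^{-w(t)/2}\le2e^{-0.495H_k(t)}.$$

Together with (20), this gives $Y(s)\le CZ$.

At time $t$, (17) and (18) show that the floor alone contributes at least $c\Lambda Z$ to $Y(t)$. Hence $c\Lambda Z\le CZ$, which is false for large $L$.

**Step 5: $H_k<10L_k$ for $k\ge1$.** Suppose $H_k(t)=10L_k$, and choose $s<t$ with $H_k(s)=5L_k$. Let $\psi$ equal $1$ on $(0,\ell_k/2)$, vanish on $(\ell_k,1)$, and be affine in between. Put $m=\int u\psi$.

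During $[s,t]$, we have $w\ge4.95L_k$ on the wall. By (9) and (B4),

$$|m'|\le C\ell_k^{-1}\Big(\int_{W_k}e^{-w}\Big)^{1/2}\le C\ell_k^{1.975}.$$

At time $s$, we have $w\le0.0505L_k$ on the floor. There, (18) and (21) give $a\ge\ell_k^{11T}$. Hence

$$m(s)\ge\tfrac13\ell_k^{1.0505+11T}\ge\ell_k^{1.06}.$$

At time $t$, (19), (20) and (B1) give

$$m(t)\le C\ell_k\big(\Lambda_{k+1}\ell_k^{0.099}+\ell_k^{1/3}\big)+\ell_k^2\le\ell_k^{1.09}.$$

Thus $\ell_k^{1.06}\le\ell_k^{1.09}+C\ell_k^{1.975}$, which is false for large $L$.

**Step 6: Improvement of (B3).** Call layer $i\ge1$ *open at time $t$* if $H_i(t)\le L_i/2$, and *closed* otherwise. A layer that is open at time $t$ is open at all earlier times.

If $i\ge2$ is open, (15) and (17) bound the oscillation of the intruder's activity across $I_i$ by $C\ell_i^{0.24}$. This intruder is the resident of $I_{i-1}$ and $I_{i+1}$. With (16), we get

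$$|P_{i+1}-P_{i-1}|\le C\ell_{i-1}^{1/2}\quad\text{on }[0,t],\qquad\text{if }i\ge2\text{ is open at time }t.\tag{22}$$

The sum of these errors over all $i\ge2$ is at most $1$. Also, since $(s+1)^\theta\le2s^\theta+C$ for $s\ge0$,

$$|P_i-P_{i'}|\le1\text{ on }[0,t]\quad\Longrightarrow\quad H_i(t)\le2H_{i'}(t).\tag{23}$$

Fix $k\ge1$ and $t$. Let $j$ be the largest index in $\{1,\dots,k\}$ that is closed at time $t$, with $j=0$ if there is none. Using (22) to descend in steps of two from $k+1$ to $j+1$ or $j+2$, and then (B1), we find

$$P_{k+1}(t)\le\Lambda_{j+2}+1.\tag{24}$$

We claim that

$$H_k(t)\ge10^{-4}L_j.\tag{25}$$

For $j\le2$, this follows from $H_k\ge L$. Let $j\ge3$.

- If $k-j$ is even, (22) gives $|P_k-P_j|\le1$ on $[0,t]$. By (23), $H_k(t)\ge H_j(t)/2\ge L_j/4$.

- If $k-j$ is odd, choose $s<t$ with $H_j(s)=L_j/2$. Layer $j-1$ is closed at time $s$, since otherwise (22), (23) and (B2) would give
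$$H_j(s)\le2H_{j-2}(s)\le20L_{j-2}<L_j/2.$$
Layers $j,\dots,k$ are open at time $s$, so $|P_k-P_{j-1}|\le1$ on $[0,s]$. Therefore
$$H_k(t)\ge H_k(s)\ge H_{j-1}(s)/2\ge L_j/400.$$

This proves (25). Inserting (24) and (25) into (19), we obtain

$$u\le(\Lambda_{j+2}+1)\exp(-10^{-7}L_j)+\ell_k^{1/3}\le\tfrac12\quad\text{on }I_k$$

for large $L$, uniformly in $j$ and $k$. The region $I_0$ was treated in Step 2.

**Conclusion.** Steps 2, 4, 5 and 6 improve all of (B1)–(B4), so $t^*=T$. By (21) with $k=0$, we have $P_1\ge\Lambda_0/4$ on $[0,T]$. Then (B2) gives

$$1000L\ge H_1(T)\ge T(\Lambda_0/4)^\theta=4^{-\theta}L^{-3}e^{\theta\sqrt L},$$

which is false for large $L$. This proves Proposition 7, and with it Theorem B. ∎
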